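\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bz}{\mathbf z}
\newcommand{\cN}{\mathcal N}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Uniform freezing CLTs for CMS models]{Central limit theorems for
multivariate Bessel processes in the freezing regime:\\
uniform error bounds and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bessel processes $(X_{t,k})_{t\ge0}$ of type $A_{N-1}$ model $N$ repelling particles
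at inverse temperature $2k$. For fixed $N$, their fluctuations are known to become Gaussian
as $k\to\infty$. We prove that the law of $X_{t,k}$ is within $C\sqrt{N/k}$ of an explicit
normal distribution in total variation, with one absolute constant $C$ for all
$N$, $k\ge1$, $t>0$, and all starting points in the closed Weyl chamber.
A matching lower bound holds for the $\beta$-Hermite ensembles. As a consequence,
the central limit theorem of Andraus and Voit holds in total variation, with varying
dimension and centered starting point $x$, if and only if $N=o(k)$ and $\|x\|^2=o(tN\sqrt k)$.
We also determine the covariance matrices up to a factor $2$ for all starting points,
and we extend the uniform bound to the root systems $B_N$.
\end{abstract}

\maketitle

\section{Introduction}

Calogero-Moser-Sutherland models with $N$ particles on the line or the half line give rise to
diffusions $(X_{t,k})_{t\ge0}$ on Weyl chambers, the multivariate Bessel processes;
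see \cite{CGY}, \cite{R}. The multiplicity $k$ measures the strength of the repulsion.
For $k\to\infty$, the particles freeze on deterministic trajectories, with Gaussian fluctuations
around them. For the root system $A_{N-1}$ and start in $0$, this central limit theorem (CLT)
is due to Dumitriu and Edelman \cite{DE} and Voit \cite{V1}. Andraus and Voit \cite{AV}
extended it to every fixed starting point and diagonalized the covariance matrix.
Voit and Woerner \cite{VW1} proved a functional CLT for starting points $\sqrt k\cdot x$ with $x$
fixed in the interior of the chamber. Functional limit theorems for the start in $0$ are contained
in the work of Gorin and Kleptsyn \cite{GK} and of Nakano, Trinh, and Wang \cite{NTW}.

In these theorems $N$ is fixed while $k\to\infty$. The results for large dimensions
in \cite{AV}, \cite{AHV}, and \cite{GK} concern iterated limits, and joint limits are left aside in
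\cite[Section 1.2]{GK}. In this paper we let the dimension, the time, and the starting point
depend on $k$ in an arbitrary way. Our main result, Theorem \ref{main}, is the estimate
\begin{equation}\label{intro}
\sup_{t>0,\ x}\ \dtv\Bigl(\text{law of $X_{t,k}$ with start in $x$},\
\cN\bigl(\phi(t,x),\Sigma(t,x)\bigr)\Bigr)\le C\sqrt{N/k},
\end{equation}
together with a bound $CN/k$ for the relative entropy when $k\ge CN$. Here $\phi$ is the frozen trajectory,
$\Sigma$ is the covariance matrix of the linearized dynamics, and $C$ is an absolute constant.
The supremum includes all boundary points of the chamber.

For $x=0$, the law of $X_{1,k}$ is the $\beta$-Hermite ensemble with $\beta=2k$. In this case we
show that the distance in \eqref{intro} has the exact order $\min(1,\sqrt{N/k})$, and that it
tends to $1$ for $N/k\to\infty$. The freezing approximation of the whole spectrum thus breaks down
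precisely when $N$ reaches the order of $\beta$. This also leads to necessary and
sufficient conditions for the CLT of \cite{AV} to hold in total variation.

The proof of \eqref{intro} uses the stochastic differential equation of the process, and it relies
on three ideas from the literature. The first is F\"ollmer's bound for the entropy of a Brownian
motion with drift (see \cite{L}); bounds of this kind were applied to CLTs for sums of random vectors by
Eldan, Mikulincer, and Zhai \cite{EMZ}. The second is that Dyson's Brownian motion is a log-concave
perturbation of Brownian motion, which was exploited by Wu \cite{W} and rests on results of Pr\'ekopa and of
Brascamp and Lieb \cite{BL}. The third is the comparison of gaps, as in \cite[Lemma 4.2]{MV}, of
which we need a deterministic variant. The sharp dependence on $N$ comes from two further steps.
We let the linearized flow smooth the nonlinear part of the drift before we apply the entropy bound
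(Proposition \ref{entropy}), and we use a Lyapunov function which limits the compression of
the frozen particles (Lemma \ref{lyapunov}).

Section 2 contains the main result. In Section 3 we study the frozen dynamics and the covariance
matrices, and in Section 4 we complete the proof. Section 5 is devoted to the lower bounds,
and Section 6 to the root systems $B_N$.

\section{A uniform central limit theorem in the $A$-case}

Let $N\ge2$ and $k\ge1$. We work on the chamber
$$C_N^A:=\{x\in\R^N:\ x_1\ge x_2\ge\ldots\ge x_N\}$$
with the positive roots $R_+:=\{e_i-e_j:\ i<j\}$. Sums and products over $\alpha$ run over $R_+$.
For $y\in\R^N$ we write $y_\alpha:=\langle\alpha,y\rangle$, and for $\alpha=e_i-e_j$ we put $n_\alpha:=j-i$.
The Bessel process $X_t=X_{t,k}$ with start in $x\in C_N^A$ is the strong solution of
\begin{equation}\label{sde}
dX_t=dB_t+b(X_t)\,dt,\qquad X_0=x,\qquad b(y):=\sum_\alpha\frac{k\,\alpha}{y_\alpha},
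\end{equation}
with a standard Brownian motion $B$ in $\R^N$. If $x$ is an interior point, then $X$ almost surely
never hits the boundary; see \cite{CGY}. By \cite{R}, the law of $X_t$ on $C_N^A$ is
\begin{equation}\label{kernel}
K_t(x,dy)=\frac{c_k}{t^{k|R_+|+N/2}}\,e^{-(\|x\|^2+\|y\|^2)/(2t)}\,
J_k\Bigl(\frac x{\sqrt t},\frac y{\sqrt t}\Bigr)\prod_\alpha y_\alpha^{2k}\,dy .
\end{equation}
Here the Bessel function $J_k$ is analytic and positive on $\R^N\times\R^N$, $J_k(0,\cdot)=1$, and
$$c_k=\frac{N!}{(2\pi)^{N/2}}\prod_{j=1}^N\frac{\Gamma(1+k)}{\Gamma(1+jk)} .$$

Let $\bz=(z_1,\ldots,z_N)$ consist of the decreasingly ordered zeros of the Hermite polynomial $H_N$
for the weight $e^{-x^2}$. Let $\pi_{\mathbf 1}$ and $\pi_\perp$ be the orthogonal projections onto the line
spanned by $\mathbf 1=(1,\ldots,1)$ and onto its complement. Define the symmetric matrix $\Sigma_N$ by
$$\langle v,\Sigma_N^{-1}v\rangle=\|v\|^2+\sum_{i<j}\frac{(v_i-v_j)^2}{(z_i-z_j)^2}\qquad(v\in\R^N).$$
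The result which we shall improve reads as follows.

\begin{theorem}[{\cite[Theorems 2.3 and 3.1]{AV}}]\label{known}
For fixed $N$, $t>0$, and $x\in C_N^A$, the vector $X_{t,k}/\sqrt t-\sqrt{2k}\,\bz$ tends in law to
$\cN(\pi_{\mathbf 1}(x/\sqrt t),\Sigma_N)$ as $k\to\infty$. The eigenvalues of $\Sigma_N^{-1}$ are
$1,\ldots,N$, and $\bz$ belongs to the eigenvalue $2$.
\end{theorem}

For a statement which is uniform in $x$, the normal distribution has to be adapted to $x$.
By \cite[Section 2]{VW2}, for each $x\in C_N^A$ there is a unique continuous curve
$\phi(t)=\phi(t,x)$, $t\ge0$, which lies in the interior of $C_N^A$ for $t>0$ and satisfies
\begin{equation}\label{ode}
\phi'(t)=b(\phi(t))\quad(t>0),\qquad \phi(0)=x .
\end{equation}
Its coordinates are the zeros of the polynomial $\exp(-\frac{kt}2\partial_u^2)\prod_i(u-x_i)$;
see \cite{V2}, \cite{NTW}. For interior points $y$ we put
$$w_\alpha(y):=\frac{k}{y_\alpha^2},\qquad M(y):=-Db(y)=\sum_\alpha w_\alpha(y)\,\alpha\alpha^T\ge0,$$
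and we abbreviate $w_\alpha(t):=w_\alpha(\phi(t))$ and $M_t:=M(\phi(t))$. For $0<s\le t$, let $U_{t,s}$ solve
$\partial_tU_{t,s}=-M_tU_{t,s}$ with $U_{s,s}=I$. As in \cite{VW1}, the linearization of \eqref{sde}
along $\phi$ leads to the positive definite matrix
\begin{equation}\label{def-sigma}
\Sigma(t,x):=\int_0^tU_{t,s}U_{t,s}^T\,ds .
\end{equation}
We write $G_t(x,\cdot):=\cN(\phi(t,x),\Sigma(t,x))$. For $x=0$ we have $\phi(t)=\sqrt{2kt}\,\bz$,
$M_t=M_1/t$, and $U_{t,s}=(s/t)^{M_1}$. Hence
\begin{equation}\label{origin}
\Sigma(t,0)=t\,(I+2M_1)^{-1}=t\,\Sigma_N .
\end{equation}

We use the distance $\dtv(P,Q):=\sup_S|P(S)-Q(S)|$ and the relative entropy
$\Ent(P|Q):=\int\ln\frac{dP}{dQ}\,dP$. Up to the end of Section 5, the letters $c$ and $C$ denote
positive absolute constants whose values may change.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $N\ge2$, $k\ge1$, $t>0$, and $x\in C_N^A$,
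\begin{equation}\label{main-tv}
\dtv\bigl(K_t(x,\cdot),G_t(x,\cdot)\bigr)\le C\sqrt{N/k}.
\end{equation}
If $k\ge CN$, then moreover
\begin{equation}\label{main-ent}
\Ent\bigl(K_t(x,\cdot)\,\big|\,G_t(x,\cdot)\bigr)\le CN/k .
\end{equation}
\end{theorem}

The proof is given in Section 4. Integration over $x$ yields:

\begin{corollary}
If the process has an arbitrary starting distribution $\mu$ on $C_N^A$, which may depend on $k$,
then the law of $X_{t,k}$ has total variation distance at most $C\sqrt{N/k}$ from $\int G_t(x,\cdot)\,d\mu(x)$.
\end{corollary}

\begin{remark}
For $x=\sqrt k\,x_0$, both $\phi(t,x)/\sqrt k$ and $\Sigma(t,x)$ are independent of $k$.
Theorem \ref{main} therefore gives the fixed-time CLT of \cite{VW1} in total variation,
uniformly in $x_0$ up to and including the boundary, and for all $N=o(k)$.
\end{remark}

\section{The frozen dynamics and the covariance matrices}

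We first explain why it is enough to treat interior starting points. As $b$ is the gradient of a
concave function, we have $\|\phi(t,x)-\phi(t,\tilde x)\|\le\|x-\tilde x\|$. Thus $U_{t,s}$ is
continuous in $x$ for $s>0$. Since $\|U_{t,s}\|\le1$, the matrix $\Sigma(t,x)$ is continuous in
$x\in C_N^A$ as well. By \eqref{kernel}, $K_t(x,\cdot)$ is weakly continuous in $x$, and the relative
entropy is jointly lower semicontinuous. Hence Theorem \ref{main} and Theorem \ref{cov} below extend
from the interior to the closed chamber. In the proofs and lemmas of this and the next section,
$x$ is therefore an interior point. All quantities are then smooth up to time $0$.

\begin{lemma}\label{resistance}
For all interior points $y$, all $\alpha\in R_+$, and all $v\in\R^N$,
$$(n_\alpha+1)\,w_\alpha(y)\,v_\alpha^2\le2\langle v,M(y)v\rangle .$$
\end{lemma}

\begin{proof}
Let $\alpha=e_i-e_j$. Each $l$ with $i<l<j$ gives a decomposition $\alpha=\gamma+\gamma'$ with
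$\gamma=e_i-e_l$ and $\gamma'=e_l-e_j$. As $w_\gamma,w_{\gamma'}\ge w_\alpha$, we get
$w_\gamma v_\gamma^2+w_{\gamma'}v_{\gamma'}^2\ge w_\alpha v_\alpha^2/2$. These $n_\alpha-1$ pairs of roots
are disjoint. Adding their contributions to that of $\alpha$ gives the claim.
\end{proof}

The time evolution of $M_t$ involves the matrices
$$W_t:=3\sum_\alpha\|\alpha\|^2\,w_\alpha(t)^2\,\alpha\alpha^T\ge0 .$$

\begin{lemma}\label{riccati}
\begin{enumerate}
\item[\rm(1)] $M_t'=M_t^2-W_t$.
\item[\rm(2)] For each $\alpha$, the function $t\mapsto t\,w_\alpha(t)$ is nondecreasing.
\item[\rm(3)] $(tM_t)'\ge0$ and $tW_t\le tM_t^2+M_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the classical identity
\begin{equation}\label{calogero}
\|b(y)\|^2=\sum_\alpha k^2\|\alpha\|^2y_\alpha^{-2}.
\end{equation}
Indeed, the difference of both sides is invariant under the Weyl group, and its product with
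$\prod_\alpha y_\alpha$ is an alternating polynomial of degree less than $|R_+|$, hence zero.
Now take the Hessian of one half of each side. On the left we obtain $M^2-\partial_bM$, where
$\partial_b$ is the derivative in the direction $b(y)$. On the right we obtain
$3\sum_\alpha\|\alpha\|^2w_\alpha^2\alpha\alpha^T$. For $y=\phi(t)$ this is (1). The argument applies to
boundary starting points as well when $t>0$.

(2) Put $v(t):=\phi(t)-2t\phi'(t)$. From $M(y)y=b(y)$ and $\phi''=-M_t\phi'$ we get $v'=-M_tv$ and $v(0)=x$.
We claim that this linear equation leaves the closed chamber invariant. By Nagumo's invariance criterion,
it suffices to check that $\langle\alpha,-M_tv\rangle\ge0$ whenever $v$ is in the chamber and
$\alpha$ is a simple root with $v_\alpha=0$. The reflection $\sigma$ in $\alpha^\perp$ permutes
$R_+\setminus\{\alpha\}$, and we have $v_{\sigma\gamma}=v_\gamma\ge0$ and
$\langle\alpha,\sigma\gamma\rangle=-\langle\alpha,\gamma\rangle$. Therefore
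$$\langle\alpha,-M_tv\rangle=\sum_{\gamma\in R_+\setminus\{\alpha\}:\ \langle\alpha,\gamma\rangle>0}
\langle\alpha,\gamma\rangle\,v_\gamma\,\bigl(w_{\sigma\gamma}(t)-w_\gamma(t)\bigr).$$
All summands are nonnegative, because $0<\phi_{\sigma\gamma}<\phi_\gamma$ for these $\gamma$.
The claim follows. Consequently $(t/\phi_\alpha^2)'=v_\alpha/\phi_\alpha^3\ge0$ for all $\alpha\in R_+$.

(3) is immediate from (1) and (2).
\end{proof}

We next derive smoothing estimates for the linearized flow.

\begin{lemma}\label{smoothing}
Let $r>0$, $\|\xi\|=1$, and $v_s:=U_{r,s}^T\xi$ for $0\le s\le r$. The functions
$p(s):=\|v_s\|^2$ and $q(s):=s\langle v_s,M_sv_s\rangle$ satisfy
\begin{equation}\label{pq}
p'(s)=2\langle v_s,M_sv_s\rangle,\qquad q'(s)\ge2s\|M_sv_s\|^2 .
\end{equation}
Moreover, for $0<h\le r$,
\begin{equation}\label{smooth}
\|v_s\|\le1,\qquad\int_0^r\langle v_s,M_sv_s\rangle\,ds\le\frac12,\qquad
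\int_0^{r-h}s\,\langle v_s,W_sv_s\rangle\,ds\le\frac rh .
\end{equation}
\end{lemma}

\begin{proof}
We have $v_s'=M_sv_s$, so \eqref{pq} follows from $(sM_s)'\ge0$. As $p(r)=1$, this gives the first two
bounds in \eqref{smooth}. Since $q$ is nondecreasing,
$q(r-h)\le h^{-1}\int_{r-h}^rq(s)\,ds\le r/(2h)$. Finally,
$2s\langle v_s,W_sv_s\rangle\le(p+q)'(s)$ by \eqref{pq} and Lemma \ref{riccati}(3).
The last integral in \eqref{smooth} is thus at most $\frac12(1+\frac r{2h})\le\frac rh$.
\end{proof}

The formula \eqref{origin} for the inverse covariance matrix extends to all starting points
up to a factor $2$:

\begin{theorem}\label{cov}
For all $x\in C_N^A$ and $t>0$,
$$t^{-1}I+M_t\ \le\ \Sigma(t,x)^{-1}\ \le\ t^{-1}I+2M_t .$$
For $x=0$ the second inequality is an equality.
\end{theorem}

\begin{proof}
Let $\|\xi\|=1$. By \eqref{def-sigma}, $\langle\xi,\Sigma(t,x)^{-1}\xi\rangle$ is the least value of
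$\int_0^t\|u_s\|^2ds$ under the constraint $\int_0^tU_{t,s}u_s\,ds=\xi$. Equivalently,
$$\langle\xi,\Sigma(t,x)^{-1}\xi\rangle=\min\Bigl\{\int_0^t\|g_s'+M_sg_s\|^2ds:\ g_0=0,\ g_t=\xi\Bigr\}.$$
Integration by parts and Lemma \ref{riccati}(1) show that the integral equals
$$\langle\xi,M_t\xi\rangle+\int_0^t\bigl(\|g_s'\|^2+\langle g_s,W_sg_s\rangle\bigr)\,ds
\ \ge\ \langle\xi,M_t\xi\rangle+t^{-1}.$$
For the upper bound, we take $r=t$ in Lemma \ref{smoothing} and $g_s:=sv_s/t$. By \eqref{pq},
$$t^2\|g_s'+M_sg_s\|^2=\|v_s+2sM_sv_s\|^2\le\bigl(s\,p(s)+2s\,q(s)\bigr)' .$$
The integral of the right hand side over $[0,t]$ is $t+2t^2\langle\xi,M_t\xi\rangle$, as needed.
The last assertion is \eqref{origin}.
\end{proof}

Lemma \ref{riccati}(2) bounds the growth of the gaps. A single gap may shrink by a large factor,
for instance between two expanding clusters. The following Lyapunov function shows that this cannot
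happen on average.

\begin{lemma}\label{lyapunov}
Let $\Lambda(y):=\sum_{i<j}(j-i)^{-2}\ln(y_i-y_j)$. Then $\langle\nabla\Lambda(y),b(y)\rangle\ge0$
in the interior of $C_N^A$.
\end{lemma}

\begin{proof}
Write $y_{ij}:=y_i-y_j$ and $a_n:=n^{-2}$. For $i<j$ we have
$$\frac{b_i(y)-b_j(y)}{k\,y_{ij}}=\frac2{y_{ij}^2}-\sum_{l\ne i,j}\frac1{y_{il}\,y_{jl}} .$$
We multiply by $a_{j-i}$, sum, and collect the three terms which belong to one triple of indices. With
$\frac1{y_{ij}y_{jl}}=\frac1{y_{il}y_{jl}}+\frac1{y_{il}y_{ij}}$ this gives
\begin{equation}\label{triples}
\frac{\langle\nabla\Lambda,b\rangle}k=2\sum_{i<j}\frac{a_{j-i}}{y_{ij}^2}
-\sum_{i<j<l}\Bigl(\frac{a_{j-i}-a_{l-i}}{y_{il}\,y_{jl}}+\frac{a_{l-j}-a_{l-i}}{y_{il}\,y_{ij}}\Bigr).
\end{equation}
For $p\ge1$ let $T_p:=p^2\sum_{i=1}^{N-p}y_{i,i+p}^{-2}$, where $T_p=0$ for $p\ge N$. Jensen's inequality gives
$p^2y_{i,i+p}^{-2}\le p^{-1}\sum_{l=i}^{i+p-1}y_{l,l+1}^{-2}$, and hence $T_p\le T_1$. For $1\le q<p$ put
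$$d_{p,q}:=\frac{a_{p-q}-a_p}{pq}>0 .$$
With $p=l-i$ and $q=l-j$, the first fraction in the triple sum is at most
$\frac12d_{p,q}(p^2y_{il}^{-2}+q^2y_{jl}^{-2})$. The second one is estimated in the same way with $q=j-i$.
The triple sum is therefore at most $\sum_{q<p}d_{p,q}(T_p+T_q)$, and \eqref{triples} is at least
$$\sum_{p=1}^\infty\theta_pT_p\qquad\text{with}\qquad
\theta_p:=\frac2{p^4}-\sum_{q<p}d_{p,q}-\sum_{q>p}d_{q,p}.$$
In terms of the harmonic numbers $h_n=\sum_{j=1}^n1/j$, we have
$$\sum_{1\le q<p<\infty}d_{p,q}=\sum_{n,q\ge1}\frac{a_n}{q(q+n)}-\sum_{p\ge1}\frac{a_ph_{p-1}}p
=\sum_{n\ge1}\frac{a_n(h_n-h_{n-1})}n=\sum_{n\ge1}\frac1{n^4}.$$
Hence $\sum_p\theta_p=0$. For $p\ge2$ we have $d_{p,p-1}=(p+1)/p^3\ge2/p^4$ and so $\theta_p\le0$.
It follows that $\sum_p\theta_pT_p\ge T_1\sum_p\theta_p=0$.
\end{proof}

\begin{corollary}\label{compression}
For $t>0$, the numbers
$\lambda_\alpha:=\ln\bigl(2\phi_\alpha(t/2)^2/\phi_\alpha(t)^2\bigr)$ satisfy
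$$\lambda_\alpha\ge0\qquad\text{and}\qquad\sum_\alpha n_\alpha^{-2}\lambda_\alpha\le CN .$$
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{riccati}(2). The sum equals
$\ln2\cdot\sum_\alpha n_\alpha^{-2}-2\Lambda(\phi(t))+2\Lambda(\phi(t/2))$, and $\Lambda\circ\phi$ is
nondecreasing by Lemma \ref{lyapunov}.
\end{proof}

\section{Proof of the uniform central limit theorem}

We fix an interior starting point $x$ and put
$$Y_t:=X_t-\phi(t),\quad m_t:=E(Y_t),\quad
\delta_\alpha(t):=\frac{\langle\alpha,Y_t\rangle}{\phi_\alpha(t)}>-1,\quad
\varepsilon_\alpha(t):=\frac{\delta_\alpha(t)^2}{1+\delta_\alpha(t)} .$$
As $(1+\delta)^{-1}=1-\delta+\delta^2/(1+\delta)$, we obtain from \eqref{sde} and \eqref{ode} that
\begin{equation}\label{remainder}
dY_t=dB_t-M_tY_t\,dt+F_t\,dt,\qquad F_t:=\sum_\alpha\sqrt{k\,w_\alpha(t)}\;\varepsilon_\alpha(t)\,\alpha .
\end{equation}
We first bound the $\varepsilon_\alpha$ under a condition on the mean, which will be removed at the end.

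\begin{lemma}\label{moments}
Let $k\ge16$ and $t>0$ with $\langle m_t,M_tm_t\rangle\le1$. Then, for all $\alpha$,
$$E\bigl(\varepsilon_\alpha(t)^2\bigr)\le\frac C{k^2n_\alpha^2}.$$
\end{lemma}

\begin{proof}
We begin with the log-concavity mentioned in the introduction. Let $\psi(y):=\prod_\alpha y_\alpha^k$,
so that $b=\nabla\ln\psi$. By \eqref{calogero},
$$V(y):=\frac{\Delta\psi(y)}{2\psi(y)}=\frac12\sum_\alpha\frac{k(k-1)\|\alpha\|^2}{y_\alpha^2}.$$
With $V:=\infty$ outside the open chamber, $V$ is convex on $\R^N$. We apply Girsanov's theorem up to the exit
times from compact subsets of the open chamber. As $X$ does not reach the boundary, it shows that $X_t$ has
the density
$$\frac{\psi(y)}{\psi(x)}\cdot\frac{e^{-\|y-x\|^2/(2t)}}{(2\pi t)^{N/2}}\cdot g(y),\qquad
g(y):=E\exp\Bigl(-\int_0^tV\bigl(x+\tfrac st(y-x)+B_s^0\bigr)\,ds\Bigr),$$
where $B^0$ is a Brownian bridge from $0$ to $0$ on $[0,t]$. If the time integral is replaced by a
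Riemann sum, then the expectation is a marginal of a log-concave function of finitely many variables,
and is thus log-concave in $y$ by Pr\'ekopa's theorem. For interior $y$, the bridge almost surely does not
touch a wall without crossing it, so these approximations converge to $g(y)$. Hence $g$ is log-concave.
The density of $X_t$, which is smooth and positive in the open chamber by \eqref{kernel}, therefore has
the form $e^{-\Phi}$ with
$$\nabla^2\Phi(y)\ge t^{-1}I+M(y).$$

The Brascamp-Lieb inequality \cite[Theorem 4.1]{BL} states that
$\Var f(X_t)\le E\langle\nabla f,(\nabla^2\Phi)^{-1}\nabla f\rangle(X_t)$. By Lemma \ref{resistance},
$$\langle\alpha,(\nabla^2\Phi(y))^{-1}\alpha\rangle
=\sup_{v\ne0}\frac{v_\alpha^2}{\langle v,\nabla^2\Phi(y)v\rangle}\le\sigma^2y_\alpha^2,
\qquad\sigma^2:=\frac2{k(n_\alpha+1)}\le\frac1{16}.$$
Thus $L:=\ln(1+\delta_\alpha(t))$ satisfies the Poincar\'e inequality $\Var f(L)\le\sigma^2E(f'(L)^2)$.
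By \cite[Proposition 4.1]{BoL}, such an inequality implies $E\,e^{\pm(L-EL)/\sigma}\le3$.
Jensen's inequality now gives $0\le\ln E(e^L)-EL\le\sigma\ln3$. On the other hand, by
Lemma \ref{resistance} and our assumption,
$$\bigl(E(e^L)-1\bigr)^2=k^{-1}w_\alpha(t)\langle\alpha,m_t\rangle^2\le\sigma^2 .$$
Hence $|EL|\le4\sigma$ and $E\,e^{|L|/\sigma}\le6e^4$. Finally,
$\varepsilon_\alpha(t)=2(\cosh L-1)\le L^2e^{|L|}$ and $\sigma\le1/4$ imply
$\varepsilon_\alpha(t)^2\le C\sigma^4e^{|L|/\sigma}$, and the claim follows.
\end{proof}

For fixed $t>0$ and $0\le s\le t$ we define weights $\omega_\alpha(s)>0$ by
\begin{equation}\label{def-omega}
\frac1{\omega_\alpha(s)}:=\frac1{n_\alpha^2\,w_\alpha(s)}+(t-s)+(t-s)^2\,\frac st\,w_\alpha(s).
\end{equation}
The three terms correspond to the three estimates in \eqref{smooth}.

\begin{proposition}\label{entropy}
With $\Gamma_s:=\sum_\alpha k\,\omega_\alpha(s)\,\varepsilon_\alpha(s)^2$,
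$$\Ent\bigl(K_t(x,\cdot)\,\big|\,G_t(x,\cdot)\bigr)\le34\int_0^tE(\Gamma_s)\,ds .$$
\end{proposition}

\begin{proof}
We may assume that the right hand side is finite. For $s,r\in[0,t)$ let
$$\rho(s,r):=\frac4{t-s}\quad\text{if}\quad\frac{t-s}4\le t-r\le\frac{t-s}2,\qquad
\rho(s,r):=0\quad\text{otherwise}.$$
Then $\int_s^t\rho(s,r)\,dr=1$. We replace $F$ by the delayed drift
$$u_r:=\int_0^r\rho(s,r)\,U_{r,s}F_s\,ds,$$
which is an adapted process. By \eqref{remainder}, Fubini's theorem, and $U_{t,r}U_{r,s}=U_{t,s}$,
$$Y_t=\int_0^tU_{t,s}\,dB_s+\int_0^tU_{t,s}F_s\,ds=\int_0^tU_{t,r}\,(dB_r+u_r\,dr).$$
In other words, $Y_t=\Psi(B+\int_0^\cdot u_r\,dr)$ for the continuous linear map
$\Psi(g):=g_t-\int_0^tU_{t,r}M_rg_r\,dr$ on the path space. The law of $\Psi(B)$ is $\cN(0,\Sigma(t,x))$.
By \cite[Proposition 1]{L}, the entropy of the law of $B+\int_0^\cdot u_r\,dr$ relative to Wiener measure
is at most $\frac12E\int_0^t\|u_r\|^2dr$. As relative entropy does not increase under measurable maps,
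\begin{equation}\label{follmer}
\Ent\bigl(K_t(x,\cdot)\,\big|\,G_t(x,\cdot)\bigr)\le\frac12\,E\int_0^t\|u_r\|^2\,dr .
\end{equation}

To estimate $u_r$, we put $Q_s(v):=\sum_\alpha w_\alpha(s)v_\alpha^2/\omega_\alpha(s)$. The Cauchy-Schwarz
inequality gives $\langle v,F_s\rangle^2\le Q_s(v)\,\Gamma_s$. Since
\begin{equation}\label{eight}
\sum_\alpha n_\alpha^{-2}v_\alpha^2\le8\|v\|^2,
\end{equation}
we see from \eqref{def-omega} that
$$Q_s(v)\le8\|v\|^2+(t-s)\langle v,M_sv\rangle+\frac{(t-s)^2}t\,s\,\langle v,W_sv\rangle .$$
For $r\le t/2$ we have $u_r=0$. Let $t/2<r<t$, $h:=t-r$, $\|\xi\|=1$, and $v_s:=U_{r,s}^T\xi$.
On the support of $\rho(\cdot,r)$ we have $2h\le t-s\le4h$, $s\le r-h$, and $\rho(s,r)\le2/h$.
Hence, by \eqref{smooth},
$$\int_0^r\rho(s,r)\,Q_s(v_s)\,ds\le\frac2h\Bigl(8\cdot2h+4h\cdot\frac12+\frac{16h^2}t\cdot\frac rh\Bigr)\le68 .$$
Another application of the Cauchy-Schwarz inequality yields
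$$\langle\xi,u_r\rangle^2=\Bigl(\int_0^r\rho(s,r)\langle v_s,F_s\rangle\,ds\Bigr)^2
\le68\int_0^r\rho(s,r)\,\Gamma_s\,ds .$$
This holds pathwise for all unit vectors $\xi$, so the same bound holds for $\|u_r\|^2$.
Integration over $r$ and \eqref{follmer} complete the proof.
\end{proof}

\begin{lemma}\label{weights}
$\displaystyle\sum_\alpha n_\alpha^{-2}\int_0^t\omega_\alpha(s)\,ds\le CN$.
\end{lemma}

\begin{proof}
As $\omega_\alpha(s)\le1/(t-s)$, the integral over $[0,t/2]$ is at most $\ln2$.
Put $a:=\frac t2w_\alpha(t/2)$. For $s\in[t/2,t]$, Lemma \ref{riccati}(2) shows that
$a\le s\,w_\alpha(s)\le ae^{\lambda_\alpha}$, with $\lambda_\alpha$ from Corollary \ref{compression}. Thus
$$\omega_\alpha(s)\le\min\Bigl(\frac{2n_\alpha^2ae^{\lambda_\alpha}}t,\ \frac1{t-s},\ \frac t{a(t-s)^2}\Bigr).$$
For $p,q>0$ with $pq\ge1$ one has $\int_0^\infty\min(p,u^{-1},qu^{-2})\,du=2+\ln(pq)$. Therefore
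$$\int_0^t\omega_\alpha(s)\,ds\le2+2\ln(2n_\alpha)+\lambda_\alpha .$$
The lemma follows from $\sum_\alpha n_\alpha^{-2}(1+\ln n_\alpha)\le CN$ and Corollary \ref{compression}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $f(t):=\langle m_t,M_tm_t\rangle$. By It\^o's formula, $E\|X_t\|^2$ is locally bounded in $t$.
Hence $f$ is continuous, and $f(0)=0$. Lemma \ref{moments}, Proposition \ref{entropy}, and
Lemma \ref{weights} provide an absolute constant $C_1$ with the following property: if $k\ge16$ and
$f\le1$ on $[0,t]$, then
\begin{equation}\label{conditional}
\Ent\bigl(K_t(x,\cdot)\,\big|\,G_t(x,\cdot)\bigr)\le C_1N/k .
\end{equation}
The variational inequality $\Ent(P|Q)\ge\int g\,dP-\ln\int e^g\,dQ$ for linear functions $g$,
together with Theorem \ref{cov}, shows that
$$\Ent\bigl(K_t(x,\cdot)\,\big|\,G_t(x,\cdot)\bigr)\ge\tfrac12\langle m_t,\Sigma(t,x)^{-1}m_t\rangle\ge\tfrac12f(t).$$
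Now let $k\ge\max(16,4C_1N)$. Then $f\le1$ on $[0,t]$ implies $f(t)\le1/2$. By continuity, $f$ never
reaches the value $1$, and \eqref{conditional} holds for all $t>0$. This proves \eqref{main-ent}.
For $k\ge CN$, \eqref{main-tv} follows by Pinsker's inequality $2\dtv^2\le\Ent$. For $k<CN$ it is
trivial, provided that $C\ge1$.
\end{proof}

\section{The critical dimension and the $\beta$-Hermite ensembles}

We now return to the normal distribution of Theorem \ref{known}. Let $D(N,k,t,x)$ be the total variation
distance between the law of $X_{t,k}/\sqrt t-\sqrt{2k}\,\bz$ and
$\cN(\pi_{\mathbf 1}(x/\sqrt t),\Sigma_N)$. For $x=0$ it does not depend on $t$, and we denote it by $D(N,k)$.
By \eqref{origin}, $D(N,k)$ is the left hand side of \eqref{main-tv} for $x=0$. The next result
shows that \eqref{main-tv} is optimal.

\begin{theorem}\label{sharp}
There are absolute constants $c,C>0$ such that for all $N\ge2$ and $k\ge1$,
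$$c\,\min\bigl(1,\sqrt{N/k}\bigr)\le D(N,k)\le C\sqrt{N/k}\qquad\text{and}\qquad D(N,k)\ge1-Ck/N .$$
\end{theorem}

\begin{proof}
Only the lower bounds remain to be shown. Let $t=1$, $\phi:=\sqrt{2k}\,\bz$, and $w_\alpha:=w_\alpha(\phi)$.
In this proof, expectations refer to a vector $Z$ with law $\cN(0,\Sigma_N)$, and
$\delta_\alpha:=Z_\alpha/\phi_\alpha$. Let $f$ be the density of the law of $X_{1,k}-\phi$ with respect to
$\cN(0,\Sigma_N)$. From \eqref{kernel} and $\phi=2b(\phi)$ we get
$$f(Z)=\exp\Bigl(\kappa+2k\sum_\alpha\bigl(\ln(1+\delta_\alpha)-\delta_\alpha+\delta_\alpha^2/2\bigr)\Bigr)$$
if all $\delta_\alpha>-1$, and $f(Z)=0$ otherwise, where $\kappa:=\ln f(0)$. We compute $\kappa$ from
$\det\Sigma_N^{-1}=N!$, $\|\bz\|^2=N(N-1)/2$, and the discriminant
$\prod_{i<j}(z_i-z_j)^2=2^{-N(N-1)/2}\prod_{j=1}^Nj^j$; see \cite[Section 6.71]{S}. This gives
$$e^\kappa=\sqrt{N!}\,\Bigl(\frac ke\Bigr)^{kN(N-1)/2}\prod_{j=1}^N\frac{j^{jk}\,\Gamma(1+k)}{\Gamma(1+jk)} .$$
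By Stirling's formula, $\Gamma(1+u)=\sqrt{2\pi u}\,(u/e)^ue^{\vartheta(u)}$ with $0<\vartheta(u)<1/(12u)$. Thus
\begin{equation}\label{kappa}
\kappa=\sum_{j=2}^N\bigl(\vartheta(k)-\vartheta(jk)\bigr)\le\frac{N-1}{12k}.
\end{equation}
On $(-1,\infty)$, $\ln(1+\delta)$ is bounded above by its Taylor polynomial of degree $5$. Hence
$f(Z)\le e^\Pi$ with
$$\Pi:=\kappa+2k\sum_\alpha\Bigl(\frac{\delta_\alpha^3}3-\frac{\delta_\alpha^4}4+\frac{\delta_\alpha^5}5\Bigr),$$
and so
\begin{equation}\label{tv-pi}
D(N,k)=E\bigl(1-f(Z)\bigr)_+\ge E\bigl(1-e^\Pi\bigr)_+ .
\end{equation}
We shall prove that
\begin{equation}\label{pi-moments}
E(\Pi)\le-\frac{N-1}{150\,k}\qquad\text{and}\qquad c\,\frac Nk\le\Var\Pi\le C\,\frac Nk .
\end{equation}

We start with the mean. Put $\ell_\alpha:=kE(\delta_\alpha^2)=w_\alpha\langle\alpha,\Sigma_N\alpha\rangle$. Then
$E(\Pi)=\kappa-\frac3{2k}\sum_\alpha\ell_\alpha^2$. As $M_t=M_1/t$, Lemma \ref{riccati}(1) and
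\eqref{origin} give $W_1=M_1^2+M_1=\frac14(\Sigma_N^{-2}-I)$. With the eigenvalues from
Theorem \ref{known} we obtain
\begin{align*}
12\sum_\alpha w_\alpha^2&=\tr W_1=\frac14\sum_{j=1}^N(j^2-1)=\frac{N(N-1)(2N+5)}{24},\\
6\sum_\alpha w_\alpha\ell_\alpha&=\tr(W_1\Sigma_N)=\frac14\sum_{j=2}^N\Bigl(j-\frac1j\Bigr)\ge\frac{N^2-1}8 .
\end{align*}
By the Cauchy-Schwarz inequality,
$$\sum_\alpha\ell_\alpha^2\ge\frac{(N-1)(N+1)^2}{8N(2N+5)}\ge\frac{3(N-1)}{50},$$
where the last step is equivalent to $(N-5)^2\ge0$. Since $\frac1{12}-\frac9{100}=-\frac1{150}$,
\eqref{kappa} yields the bound for $E(\Pi)$.

For the variance, note that $\langle\nabla\Pi,v\rangle=2\sum_\alpha\sqrt{kw_\alpha}\,p(\delta_\alpha)v_\alpha$ with
$p(\delta):=\delta^2-\delta^3+\delta^4$. As $2M_1\le\Sigma_N^{-1}$, we get
$\langle\nabla\Pi,v\rangle^2\le2k\sum_\alpha p(\delta_\alpha)^2\cdot\langle v,\Sigma_N^{-1}v\rangle$.
Moreover, $\ell_\alpha\le1/(n_\alpha+1)$ by Lemma \ref{resistance}. The Gaussian Poincar\'e inequality thus gives
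$$\Var\Pi\le E\langle\nabla\Pi,\Sigma_N\nabla\Pi\rangle\le2k\sum_\alpha E\bigl(p(\delta_\alpha)^2\bigr)
\le\frac Ck\sum_\alpha\ell_\alpha^2\le C\,\frac Nk .$$
For the converse, we project $\Pi$ onto the third Wiener chaos. The projection is
$\sum_\alpha a_\alpha(\delta_\alpha^3-3E(\delta_\alpha^2)\delta_\alpha)$ with $a_\alpha:=2k/3+4\ell_\alpha$.
In terms of the tensor $T:=\sum_\alpha a_\alpha\phi_\alpha^{-3}\alpha^{\otimes3}$, its variance is
$6\langle T,\Sigma_N^{\otimes3}T\rangle$, which is at least $6N^{-3}\|T\|^2$ because $\Sigma_N\ge I/N$.
Only the root $e_i-e_{i+1}$ contributes to the entry $T_{i,i,i+1}$. By Jensen's inequality and
$|z_i|\le\sqrt{2N+1}$ (see \cite[Section 6.32]{S}),
$$\Var\Pi\ge\frac c{kN^3}\sum_{i=1}^{N-1}(z_i-z_{i+1})^{-6}\ge\frac c{kN^3}\cdot\frac{(N-1)^7}{(z_1-z_N)^6}
\ge c\,\frac Nk .$$
This proves \eqref{pi-moments}.

By \eqref{pi-moments} and Chebyshev's inequality, $\Pi\le-(N-1)/(300k)$ with probability at least $1-Ck/N$.
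With \eqref{tv-pi} this gives $D(N,k)\ge1-Ck/N$. Finally, let $\Pi_0:=\Pi-E(\Pi)$ and $s:=\|\Pi_0\|_2$.
As $\Pi_0$ is a polynomial of degree $5$ in a Gaussian vector, hypercontractivity
\cite[Theorem 5.10]{J} gives $\|\Pi_0\|_4\le Cs$. By H\"older's inequality,
$E(-\Pi_0)_+=\frac12\|\Pi_0\|_1\ge cs$. The Paley-Zygmund inequality now shows that $\Pi_0\le-cs$
with probability at least $c$. Since $E(\Pi)\le0$, \eqref{tv-pi} implies
$D(N,k)\ge c(1-e^{-cs})\ge c\min(1,\sqrt{N/k})$.
\end{proof}

We can now determine the exact range in which Theorem \ref{known} holds in total variation.

\begin{theorem}\label{range}
For $N\ge2$, $k\ge1$, $t>0$, and $x\in C_N^A$, put $\eta:=\|\pi_\perp x\|^2/(tN\sqrt k)$. Then
\begin{equation}\label{range-bound}
D(N,k,t,x)\le C\bigl(\sqrt{N/k}+\eta\bigr).
\end{equation}
If $k\to\infty$ and $N,t,x$ depend on $k$ in an arbitrary way, then $D(N,k,t,x)\to0$ if and only if
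$N/k\to0$ and $\eta\to0$.
\end{theorem}

For the proof we need the following estimate, which is based on the Jack expansion of $J_k$ that was also used in \cite{AV}.

\begin{lemma}\label{forget}
If $x\in C_N^A$ and $\pi_{\mathbf 1}x=0$, then
$\dtv(K_1(x,\cdot),K_1(0,\cdot))\le C\|x\|^2/(N\sqrt k)$.
\end{lemma}

\begin{proof}
Let $\eta:=\|x\|^2/(N\sqrt k)$. We may assume that $\eta\le1/(2e)$, so that $q:=e\|x\|^2/(kN)\le1/2$.
By \eqref{kernel}, $K_1(x,\cdot)$ has the density $e^{-\|x\|^2/2}J_k(x,\cdot)$ with respect to $K_1(0,\cdot)$.
The formula $\int J_k(x,y)^2K_1(0,dy)=e^{\|x\|^2}J_k(x,x)$ (see \cite{BF}, \cite{R}) and the Cauchy-Schwarz
inequality give
$$4\,\dtv\bigl(K_1(x,\cdot),K_1(0,\cdot)\bigr)^2\le J_k(x,x)-1 .$$
Let $P_\tau$ be the Jack polynomials with parameter $1/k$, indexed by partitions with at most $N$ parts.
By \cite{BF} and \cite[Section VI.10]{Ma}, there are constants $b_\tau>0$ with
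$$J_k(x,y)=\sum_\tau\frac{b_\tau P_\tau(x)P_\tau(y)}{(kN)_\tau},\qquad
\sum_\tau b_\tau P_\tau(x)P_\tau(y)=\prod_{i,j}(1-x_iy_j)^{-k},$$
where $(kN)_\tau=\prod_{(i,j)\in\tau}(k(N-i+1)+j-1)$. A column of length $l$ contributes at least
$k^lN(N-1)\cdots(N-l+1)\ge k^l(N!)^{l/N}\ge(kN/e)^l$ to this product. Thus $(kN)_\tau\ge(kN/e)^{|\tau|}$.
For $y=x$ all terms are nonnegative, and $P_\tau$ is homogeneous of degree $|\tau|$. Therefore
$$J_k(x,x)\le\prod_{i,j}\Bigl(1-\frac{e\,x_ix_j}{kN}\Bigr)^{-k}
=\exp\Bigl(k\sum_{m\ge1}\frac1m\Bigl(\frac e{kN}\Bigr)^m\Bigl(\sum_ix_i^m\Bigr)^2\Bigr).$$
The term with $m=1$ vanishes, and $|\sum_ix_i^m|\le\|x\|^m$ for $m\ge2$. Hence
$J_k(x,x)\le\exp(kq^2)=\exp(e^2\eta^2)\le1+C\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Equation \eqref{sde} is invariant under Brownian scaling and under translations along $\mathbf 1$.
We can therefore take $t=1$ and $\pi_{\mathbf 1}x=0$. Lemma \ref{forget} then gives
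\begin{equation}\label{triangle}
|D(N,k,1,x)-D(N,k)|\le C\eta .
\end{equation}
With Theorem \ref{sharp}, this proves \eqref{range-bound} and the sufficiency of the conditions.

Conversely, assume that $D(N,k,1,x)\to0$. Let $a:=\sqrt{2k}\,\|\bz\|=\sqrt{kN(N-1)}$ and
$\Theta(y):=(\|\pi_\perp y\|^2-a^2)/(\sqrt2\,a)$. If $Z$ has the law $\cN(0,\Sigma_N)$, then
$$\Theta(\sqrt{2k}\,\bz+Z)=\sqrt2\,\frac{\langle\bz,Z\rangle}{\|\bz\|}+\frac{\|\pi_\perp Z\|^2}{\sqrt2\,a}.$$
By Theorem \ref{known}, the first term is standard normal, and the second has mean at most $k^{-1/2}$.
Hence $\Theta(X_{1,k})$ tends to $\cN(0,1)$ in law. On the other hand, by It\^o's formula,
$\|\pi_\perp X_{s,k}\|^2$ is a squared Bessel process of dimension $d=a^2+N-1$ with start in $\|x\|^2$.
At time $1$ it has mean $d+\|x\|^2$ and variance $2d+4\|x\|^2$. With $\theta:=\|x\|^2/(\sqrt2\,a)$ we get
$$E\,\Theta(X_{1,k})=\theta+o(1),\qquad\Var\Theta(X_{1,k})=1+o(1+\theta).$$
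If $\theta\to\infty$ along a subsequence, then $\Theta(X_{1,k})\to\infty$ in probability along it, which is
impossible. So $\theta$ is bounded. Then $\Theta(X_{1,k})$ is bounded in $L^2$, and its mean tends to $0$.
Thus $\theta\to0$, that is, $\eta\to0$. By \eqref{triangle} we obtain $D(N,k)\to0$, and
Theorem \ref{sharp} forces $N/k\to0$.
\end{proof}

\begin{remark}
Total variation distances do not increase under measurable maps. Hence every limit theorem in law
for a statistic of $\cN(0,\Sigma_N)$ as $N\to\infty$ carries over to the $\beta$-Hermite ensembles in the
joint limit $N\to\infty$, $N/k\to0$. This applies to the iterated limits for the middle particle in
\cite[Section 3]{AV} and for the soft edge at a fixed time in \cite{AHV}, \cite{GK}. The lower bounds above
concern the whole vector; they do not exclude a larger range of $N$ for single particles.
\end{remark}

\section{The $B$-case}

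We finally consider the chamber $C_N^B:=\{x\in\R^N:\ x_1\ge\ldots\ge x_N\ge0\}$ with the positive roots
$e_i\pm e_j$ ($i<j$) and $e_i$. For $\beta,\nu>0$ we put
$$k_\alpha:=\beta,\quad n_\alpha:=j-i\quad\text{for }\alpha=e_i\pm e_j,\qquad\qquad
k_\alpha:=\nu\beta,\quad n_\alpha:=1\quad\text{for }\alpha=e_i .$$
The process, its kernels $K_t$, the curve $\phi$, the matrices $M_t$ and $\Sigma(t,x)$, and the normal
distributions $G_t$ are defined as in Section 2, with $k_\alpha$ in place of $k$ in each term that belongs
to $\alpha$. The analogue of \eqref{kernel} is contained in \cite{R}, and the existence of $\phi$ in
\cite[Section 3]{VW2}. For $x=0$, the numbers $\phi_i(t)^2/(2\beta t)$ are the zeros of the Laguerre
polynomial $L_N^{(\nu-1)}$, and $\Sigma(1,0)=(I+2M_1)^{-1}$ is the covariance matrix studied in \cite{V1} and
\cite[Section 4]{AV}.

\begin{theorem}\label{main-b}
For each $\nu_0>0$ there is a constant $C=C(\nu_0)$ such that for all $\nu\ge\nu_0$, $N\ge2$, $\beta\ge1$,
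$t>0$, and $x\in C_N^B$,
$$\dtv\bigl(K_t(x,\cdot),G_t(x,\cdot)\bigr)\le C\sqrt{N/\beta}.$$
If $\beta\ge CN$, then $\Ent(K_t(x,\cdot)|G_t(x,\cdot))\le CN/\beta$. Moreover, Theorem \ref{cov} holds on $C_N^B$.
\end{theorem}

\begin{proof}
For the first two assertions we may assume that all $k_\alpha\ge16$, as $k_\alpha\ge\min(1,\nu_0)\beta$.
Sections 3 and 4 use the particular root system only in Lemma \ref{resistance}, in \eqref{eight},
in the bound $\sum_\alpha n_\alpha^{-2}(1+\ln n_\alpha)\le CN$, and in the second claim of
Corollary \ref{compression}. All other steps hold verbatim with $k_\alpha$ in place of $k$.
We check these four statements.

For Lemma \ref{resistance}, the case $\alpha=e_i$ is trivial, and for $\alpha=e_i\pm e_j$ we use the
decompositions $\alpha=(e_i-e_l)+(e_l\pm e_j)$ with $i<l<j$. Inequality \eqref{eight} holds because
$1+4\sum_nn^{-2}\le8$. The third statement holds because each value of $n_\alpha$ occurs at most $3N$ times.

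It remains to show that $\sum_\alpha n_\alpha^{-2}\lambda_\alpha\le CN$. The doubled configuration
$y:=(\phi_1,\ldots,\phi_N,-\phi_N,\ldots,-\phi_1)$ lies in the interior of $C_{2N}^A$ and satisfies
$$y_p'=\sum_{q\ne p}\frac\beta{y_p-y_q}+\frac{(\nu-\frac12)\beta}{y_p}\qquad(p=1,\ldots,2N).$$
Lemma \ref{lyapunov} in dimension $2N$ and $2|y_py_q|^{-1}\le y_p^{-2}+y_q^{-2}$ give
$$\frac d{dt}\Lambda(y)\ge-(\nu-\tfrac12)\beta\sum_{p<q}\frac{(q-p)^{-2}}{y_py_q}
\ge-4\,|\nu-\tfrac12|\,\beta\sum_{i=1}^N\phi_i^{-2}.$$
Furthermore, $\frac d{dt}\sum_i\ln\phi_i=\nu\beta\sum_i\phi_i^{-2}$, since the terms
$2\beta/(\phi_i^2-\phi_j^2)$ cancel in pairs. Hence
$$\Lambda(y)+(4+2/\nu_0)\sum_i\ln\phi_i$$
is nondecreasing in $t$. Up to an additive constant, this function has the form
$\sum_\alpha a_\alpha\ln\phi_\alpha$ with $a_\alpha\ge0$, $\sum_\alpha a_\alpha\le CN$,
$a_{e_i-e_j}=2(j-i)^{-2}$, and $a_{e_i}\ge1$. As in Corollary \ref{compression}, we obtain
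$\sum_\alpha a_\alpha\lambda_\alpha\le CN$. All $\lambda_\alpha$ are nonnegative by Lemma \ref{riccati}(2), so
$$\sum_{i<j}(j-i)^{-2}\lambda_{e_i-e_j}+\sum_i\lambda_{e_i}\le CN .$$
Finally, $\phi_{e_i+e_j}=\phi_i+\phi_j$ implies $\lambda_{e_i+e_j}\le\max(\lambda_{e_i},\lambda_{e_j})$.
Therefore $\sum_{i<j}(j-i)^{-2}\lambda_{e_i+e_j}\le4\sum_i\lambda_{e_i}\le CN$, which completes the proof.
\end{proof}

\begin{thebibliography}{NTW}

\bibitem[AHV]{AHV} S. Andraus, K. Hermann, M. Voit, Limit theorems and soft edge of freezing random
matrix models via dual orthogonal polynomials. \emph{J. Math. Phys.} 62 (2021); arXiv:2009.01418.

\bibitem[AV]{AV} S. Andraus, M. Voit, Central limit theorems for multivariate Bessel processes in the
freezing regime II: the covariance matrices. \emph{J. Approx. Theory} 246 (2019); arXiv:1902.06840.

\bibitem[BF]{BF} T.H. Baker, P.J. Forrester, The Calogero-Sutherland model and generalized classical
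polynomials. \emph{Comm. Math. Phys.} 188 (1997), 175--216.

\bibitem[BoL]{BoL} S. Bobkov, M. Ledoux, Poincar\'e's inequalities and Talagrand's concentration
phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields} 107 (1997), 383--400.

\bibitem[BL]{BL} H.J. Brascamp, E.H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler
theorems, including inequalities for log concave functions, and with an application to the diffusion
equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem[CGY]{CGY} O. Chybiryakov, L. Gallardo, M. Yor, Dunkl processes and their radial parts relative
to a root system. In: \emph{Harmonic and Stochastic Analysis of Dunkl Processes}, Hermann, Paris, 2008.

\bibitem[DE]{DE} I. Dumitriu, A. Edelman, Eigenvalues of Hermite and Laguerre ensembles: large beta
asymptotics. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 1083--1099.

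\bibitem[EMZ]{EMZ} R. Eldan, D. Mikulincer, A. Zhai, The CLT in high dimensions: quantitative bounds via
martingale embedding. \emph{Ann. Probab.} 48 (2020), 2494--2524.

\bibitem[GK]{GK} V. Gorin, V. Kleptsyn, Universal objects of the infinite beta random matrix theory.
\emph{J. Eur. Math. Soc.} 26 (2024); arXiv:2009.02006.

\bibitem[J]{J} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[L]{L} J. Lehec, Representation formula for the entropy and functional inequalities.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 885--899.

\bibitem[Ma]{Ma} I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.
Oxford University Press, 1995.

\bibitem[MV]{MV} O. Mangoubi, N.K. Vishnoi, Private low-rank approximation for covariance matrices,
Dyson Brownian motion, and eigenvalue-gap bounds for Gaussian perturbations. arXiv:2502.07657.

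\bibitem[NTW]{NTW} F. Nakano, K.D. Trinh, Z. Wang, Beta ensembles in the freezing regime and finite free
convolutions. arXiv:2603.01356.

\bibitem[R]{R} M. R\"osler, Generalized Hermite polynomials and the heat equation for Dunkl operators.
\emph{Comm. Math. Phys.} 192 (1998), 519--542.

\bibitem[S]{S} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., Providence, 1975.

\bibitem[V1]{V1} M. Voit, Central limit theorems for multivariate Bessel processes in the freezing regime.
\emph{J. Approx. Theory} 239 (2019); arXiv:1805.08585.

\bibitem[V2]{V2} M. Voit, On the differential equations of frozen Calogero-Moser-Sutherland particle
models. arXiv:2312.02685.

\bibitem[VW1]{VW1} M. Voit, J.H.C. Woerner, Functional central limit theorems for multivariate Bessel
processes in the freezing regime. \emph{Stoch. Anal. Appl.} 39 (2021); arXiv:1901.08390.

\bibitem[VW2]{VW2} M. Voit, J.H.C. Woerner, The differential equations associated with
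Calogero-Moser-Sutherland particle models in the freezing regime. \emph{Hokkaido Math. J.} 51 (2022);
arXiv:1910.07888.

\bibitem[W]{W} X. Wu, Applications of optimal transport to Dyson Brownian motions and beyond.
arXiv:2412.17389.

\end{thebibliography}

\end{document}
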